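\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title[Epsilon multiplicity by completing the square]{Epsilon multiplicity in graded dimension two\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short elementary proof of the theorem of Das, Dubey, Roy and Verma on the $\varepsilon$-function and the $\varepsilon$-multiplicity of a homogeneous ideal in a two-dimensional standard graded domain. A pigeonhole argument shows that the saturated ideals of such a ring have only finitely many Hilbert functions up to shift. The asymptotic form of the $\varepsilon$-function and both mixed multiplicity formulas then follow by completing a square. Beyond basic commutative algebra, the only input is the existence of Hilbert polynomials. The proof works over any field and shows that the $\varepsilon$-function is a quadratic polynomial plus a function with finitely many values.
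\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to prove the main theorem of S. Das, S. Dubey, S. Roy and J. K. Verma \cite[Theorem 6.10]{DDRV} using only Hilbert functions. That theorem describes the $\varepsilon$-function of a homogeneous ideal in a two-dimensional standard graded domain, and computes its $\varepsilon$-multiplicity from mixed multiplicities.

Let $R$ be a $d$-dimensional Noetherian ring which is local, or standard graded over a field, and let $\mm$ be its (homogeneous) maximal ideal. For a (homogeneous) ideal $I$, write $\widetilde{I}=I:_R\mm^{\infty}$. The $\varepsilon$-function and the $\varepsilon$-multiplicity of $I$ are
$$\varepsilon_I(v)=\lambda_R\big(H^0_{\mm}(R/I^v)\big)=\lambda_R\big(\widetilde{I^v}/I^v\big)\qquad\text{and}\qquad \varepsilon(I)=\limsup_{v\to\infty}\frac{\varepsilon_I(v)}{v^d/d!},$$
where $\lambda_R$ denotes length. This extension of the Hilbert--Samuel multiplicity was developed by B. Ulrich and J. Validashti \cite{UV} to detect integral dependence. S. D. Cutkosky \cite{C14,C26} proved that the upper limit is a limit. It is rational when the algebra $\oplus_{v\geq0}\widetilde{I^v}$ is Noetherian, by J. Herzog, T. J. Puthenpurakal and J. K. Verma \cite{HPV}, but it can be irrational in dimension four \cite{CHST}. An example of D. Rees \cite{Rees} shows that this algebra need not be Noetherian even in dimension two.

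Suppose now that $R$ is a two-dimensional standard graded domain over an algebraically closed field, and that $I$ is a homogeneous ideal of height one. The theorem of \cite{DDRV} has two parts. First, if $I$ has analytic spread two, then $\varepsilon_I(v)=a_0v^2+a_1(v)v+a_2(v)$ for $v\gg0$, with $a_0$ a positive rational number, $a_1$ periodic and $a_2$ bounded. Second, $\varepsilon(I)$ is given by two explicit expressions in mixed multiplicities. The proof follows the geometric method of \cite{CHST}. It identifies the graded pieces of $\widetilde{I^v}$ with spaces of sections on a blow-up of $\operatorname{Proj}R$ and applies the Riemann--Roch theorem for singular curves. It also uses I. Swanson's theorem on the linear equivalence of ideal topologies \cite{Sw} and the linear bound on the regularity of powers \cite{TW}. The positivity of $a_0$ comes from a general criterion \cite[Theorem 4.7]{KVal}. S. Das, S. Roy and V. Trivedi \cite{DRT} obtain the rationality of $\varepsilon(I)$, over any field, from their density functions, which are built from vector partition functions and volumes of divisors. S. Das and H. L. Truong \cite{DT} extend that theory to arbitrary filtrations.

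None of these tools is needed below. For a nonzero homogeneous ideal $K\subseteq R$, the sum $\sum_{j\leq u}\dim_kK_j$ is eventually a quadratic polynomial in $u$. Let $\theta(K)$ be the minimum of this polynomial on the real line. Saturating $K$ adds a constant to the polynomial, so
$$\varepsilon_I(v)=\theta\big(\widetilde{I^v}\big)-\theta(I^v).$$
In Section \ref{secmixed}, we find $\theta(I^v)$ by completing the square in a bigraded Hilbert polynomial. It is eventually a polynomial in $v$, and its leading coefficient yields both formulas of \cite{DDRV}. In Section \ref{secmain}, we show that the saturated ideals of $R$ have finitely many Hilbert functions up to shift (Lemma \ref{finite}). A shift does not change $\theta$, so $\theta(\widetilde{I^v})$ takes finitely many values. The same lemma gives the positivity of $a_0$. The outcome is Theorem \ref{main}, which contains the theorem of \cite{DDRV}. It allows any ground field, and its coefficient $a_1$ is constant.

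Several ingredients come from earlier work. Adjoining a variable in order to sum a Hilbert function is a device of \cite{CHST}. Lemma \ref{bigraded} is essentially contained in \cite{HT} and \cite[Section 5]{DDRV}, and we include its short proof. Studying points through the first difference of their Hilbert function is classical, see \cite{GMR}. The comparison of an ideal with the principal ideal of a form of least degree is also standard, and it is used in \cite{DT} to bound density functions. Finally, Lemma \ref{finite} can be viewed as a numerical counterpart of the boundedness of rank one torsion-free sheaves of fixed degree on an integral curve, see \cite{AK}. Our contribution is to reduce the theorem to that lemma by means of $\theta$, and to prove the lemma by a direct count.

\section{Notations and preliminaries}\label{secprel}

Here we fix our conventions and state the results that are used without proof.

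\begin{s}\emph{Hilbert functions}.
Let $k$ be a field. A standard graded $k$-algebra is one generated over its degree zero part $k$ by finitely many linear forms. For a finitely generated graded module $M$ over such an algebra and $u\in\ZZ$, put
$$h_M(u)=\dim_kM_u\qquad\text{and}\qquad \Delta h_M(u)=h_M(u)-h_M(u-1).$$
For $M\neq0$, let $\alpha(M)$ be the least $u$ with $M_u\neq0$. By Hilbert's theorem \cite[Theorem 4.1.3]{BH}, $h_M(u)$ is a rational polynomial of degree $\dim M-1$ for $u\gg0$. We also need the bigraded version.
\end{s}

\begin{theorem}[\cite{vdW,Bh}]\label{vdw}
Let $A$ be a bigraded algebra with $A_{(0,0)}=k$, generated by finitely many elements of bidegrees $(1,0)$ and $(0,1)$. Then there is a polynomial $Q\in\QQ[X,Y]$ such that $\dim_kA_{(u,v)}=Q(u,v)$ whenever $u$ and $v$ are both sufficiently large.
\end{theorem}

\begin{s}\emph{Saturation and analytic spread}.
Let $R$ be standard graded with homogeneous maximal ideal $\mm$. A homogeneous ideal $K$ is \emph{saturated} if $K=\widetilde K$, or equivalently if $\mm$ is not an associated prime of $R/K$. The \emph{analytic spread} $\ell_R(I)$ of a proper homogeneous ideal $I$ is the dimension of $\oplus_{v\geq0}I^v/\mm I^v$. By Hilbert's theorem, $\ell_R(I)\leq1$ if $\dim_kI^v/\mm I^v$ is bounded.
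\end{s}

\begin{s}\label{defmixed}\emph{Mixed multiplicities}.
Let $S$ be a three-dimensional standard graded domain with homogeneous maximal ideal $\nn$. Let $J$ and $L$ be nonzero proper homogeneous ideals, and let $b$ be the largest degree of a minimal generator of $J$. The mixed multiplicities $e_i(S[Jt])$ of N. D. Hoang and N. V. Trung \cite{HT} are defined by the polynomial
$$P(X,Y)=\frac{e_2(S[Jt])}{2}X^2+e_1(S[Jt])XY+\frac{e_0(S[Jt])}{2}Y^2+\text{terms of lower degree}$$
for which $P(u,v)=\dim_k(J^v)_u$ when $u-bv$ and $v$ are large. The classical mixed multiplicities $e_i(\nn\vert L)$, see \cite{KV}, are defined by the polynomial
$$Q(X,Y)=\frac{e_0(\nn\vert L)}{2}X^2+e_1(\nn\vert L)XY+\frac{e_2(\nn\vert L)}{2}Y^2+\text{terms of lower degree}$$
for which $Q(u,v)=\dim_k\nn^uL^v/\nn^{u+1}L^v$ when $u$ and $v$ are large. For us these are only names of coefficients. In the case that we need, Lemma \ref{bigraded} proves that both polynomials exist.
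\end{s}

\section{Minima of Hilbert polynomials and mixed multiplicities}\label{secmixed}

\begin{s}\label{setup}{\bf Setup}.
Let $R$ be a two-dimensional standard graded domain over a field $k$, with homogeneous maximal ideal $\mm$. Let $e>0$ be its multiplicity, so that $h_R(u)-eu$ is constant for $u\gg0$. Let $I$ be a nonzero proper homogeneous ideal, minimally generated by forms $f_1,\ldots,f_s$ of degrees $b_1\leq\cdots\leq b_s$, and write $b=b_s$. Put $S=R[U]$, where $U$ is a variable of degree one, and put $\nn=\mm S+US$ and $J=IS$. Let $L=\langle J_b\rangle$ be the ideal of $S$ generated by the forms of degree $b$ in $J$.
\end{s}

Let $K$ be a nonzero homogeneous ideal of $R$. A nonzero form of least degree in $K$ generates a copy of $R(-\alpha(K))$, because $R$ is a domain. Hence
\begin{equation}\label{sandwich}
h_R(u-\alpha(K))\leq h_K(u)\leq h_R(u)\qquad\text{for all }u\in\ZZ.
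\end{equation}
The Hilbert polynomial of $K$ is therefore linear with slope $e$. So there is a quadratic polynomial $P_K\in\QQ[X]$, with leading coefficient $e/2$, such that $P_K(u)=\sum_{j\leq u}h_K(j)$ for $u\gg0$. Define
$$\theta(K)=\min_{X\in\RR}P_K(X)\in\QQ.$$

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{theta}
Let $K$ and $K'$ be nonzero homogeneous ideals of $R$.
\begin{enumerate}
\item[$(a)$] If there is an integer $a$ with $h_{K'}(u)=h_K(u+a)$ for all $u\in\ZZ$, then $\theta(K')=\theta(K)$.
\item[$(b)$] We have $\lambda_R(\widetilde K/K)=\theta(\widetilde K)-\theta(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(a)$ we have $P_{K'}(X)=P_K(X+a)$. In $(b)$ the module $\widetilde K/K$ has finite length, equal to its dimension over $k$, so $P_{\widetilde K}(X)=P_K(X)+\lambda_R(\widetilde K/K)$. Take minima in both cases.
\end{proof}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{bigraded}
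The polynomials $P$ and $Q$ of \ref{defmixed} exist for these ideals $J$ and $L$, and for all $v\gg0$,
$$P(X,v)=P_{I^v}(X)\qquad\text{and}\qquad Q(X,v)=P_{I^v}(X+bv).$$
\end{lemma}

\begin{proof}
The ideal $L^v$ is generated in degree $bv$, so $\nn^uL^v/\nn^{u+1}L^v\cong S_u\cdot(J_b)^v$ for $u,v\geq0$. Since $J_b=\sum_iS_{b-b_i}f_i$ and $S_iS_j=S_{i+j}$ for $i,j\geq0$, we have
$$S_u\cdot(J_b)^v=\sum_{i_1,\ldots,i_v}S_{bv+u-b_{i_1}-\cdots-b_{i_v}}\,f_{i_1}\cdots f_{i_v}=(J^v)_{bv+u}=\bigoplus_{j\leq bv+u}(I^v)_j\,U^{bv+u-j}.$$
Theorem \ref{vdw}, applied to $\oplus_{u,v}\nn^uL^v/\nn^{u+1}L^v$, gives a polynomial $Q$ such that
$$Q(u,v)=\dim_k(J^v)_{bv+u}=\sum_{j\leq bv+u}h_{I^v}(j)$$
for all large $u$ and $v$. These values lie between $0$ and $h_S(bv+u)=O((u+v)^2)$, so $Q$ has total degree at most two. Put $P(X,Y)=Q(X-bY,Y)$. The last display now gives all the assertions.
\end{proof}

\begin{proposition}[With hypotheses as in Setup \ref{setup}]\label{square}
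There are rational numbers $a_0,a_1,a$ such that $-\theta(I^v)=a_0v^2+a_1v+a$ for all $v\gg0$. Moreover,
$$2a_0=\frac{e_1(S[Jt])^2}{e_2(S[Jt])}-e_0(S[Jt])=\frac{e_1(\nn\vert L)^2}{e_0(\nn\vert L)}-e_2(\nn\vert L).$$
\end{proposition}

\begin{proof}
Let $F$ be either $P$ or $Q$, and write
$$F(X,Y)=\tfrac{A}{2}X^2+BXY+\tfrac{C}{2}Y^2+pX+qY+r.$$
For $v\gg0$, Lemma \ref{bigraded} shows that $F(X,v)$ is a translate of $P_{I^v}(X)$. Thus $A=e>0$, and completing the square in $X$ gives
$$-\theta(I^v)=-\min_{X\in\RR}F(X,v)=\frac{(Bv+p)^2}{2A}-\frac{C}{2}v^2-qv-r.$$
The coefficient of $v^2$ is $\frac12(B^2/A-C)$. The choices $F=P$ and $F=Q$ give the two formulas.
\end{proof}

\section{Epsilon function in graded dimension two}\label{secmain}

For a nonzero homogeneous ideal $K$, call $u\mapsto h_K(u+\alpha(K))$ its \emph{normalized Hilbert function}. The whole argument rests on the next lemma.

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{finite}
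Only finitely many functions occur as normalized Hilbert functions of nonzero saturated homogeneous ideals of $R$.
\end{lemma}

\begin{proof}
We may assume that $k$ is infinite. Indeed, $R\otimes_kk(T)$ is a domain, being a localization of $R[T]$, and this flat extension preserves Hilbert functions and commutes with saturation. Fix an integer $c\geq1$, depending only on $R$, such that
\begin{equation}\label{defc}
h_R(u)\geq e(u+1)-c\quad\text{for }u\geq0,\qquad\qquad\Delta h_R(u)=e\quad\text{for }u\geq c.
\end{equation}

Let $K\neq0,R$ be a saturated homogeneous ideal, and put $\alpha=\alpha(K)\geq1$. No associated prime of $R/K$ contains $R_1$, so some linear form $x$ is a nonzerodivisor on $R/K$. The standard graded algebra $D=R/(K+xR)$ then has Hilbert function $h_D=\Delta h_{R/K}=\Delta h_R-\Delta h_K$. Using $K_{\alpha-1}=0$, then \eqref{sandwich}, and then \eqref{defc}, we get
\begin{align*}
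\sum_{j=\alpha}^{\alpha+c}h_D(j)&=h_R(\alpha+c)-h_K(\alpha+c)-h_R(\alpha-1)\\
&\leq h_R(\alpha+c)-h_R(c)-h_R(\alpha-1)\;\leq\;e\alpha-(e\alpha-c)\;=\;c.
\end{align*}
The sum on the left consists of $c+1$ nonnegative integers, so one of them is zero. As $D$ is generated in degree one, it follows that $D_j=0$ for all $j\geq\alpha+c$.

Now consider $\Delta h_K(\alpha+u)=\Delta h_R(\alpha+u)-h_D(\alpha+u)$. It equals $0$ for $u<0$ and equals $e$ for $u\geq c$. For each of the $c$ remaining values of $u$, it lies in a finite set that does not depend on $K$, because $\Delta h_R$ takes finitely many values and $0\leq h_D(\alpha+u)\leq c$. So there are finitely many possibilities for the function $u\mapsto\Delta h_K(\alpha+u)$, and hence for its partial sums $h_K(\alpha+u)$. The ideal $K=R$ contributes at most one further function.
\end{proof}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{positive}
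If $\ell_R(I)=2$, then $\varepsilon(I)>0$.
\end{lemma}

\begin{proof}
Put $f=f_1$. We first show that $\alpha(\widetilde{I^n})<nb_1$ for some $n\geq1$. Suppose not. Since $f^v\in\widetilde{I^v}$, we then have $\alpha(\widetilde{I^v})=vb_1$ for all $v\geq1$. So the Hilbert function of the graded module $M_v=f^{-v}\widetilde{I^v}\subseteq R[1/f]$ is the normalized Hilbert function of $\widetilde{I^v}$. We have $M_v\subseteq M_{v+1}$, and distinct members of this chain have distinct Hilbert functions. By Lemma \ref{finite}, the chain has a largest member $M$. As $M$ is a Noetherian $R$-module, the ascending chain of its submodules $f^{-v}I^v$ stabilizes. Thus $I^{v+1}=fI^v\cong I^v$ for $v\gg0$. Hence $\dim_kI^v/\mm I^v$ is bounded, which contradicts $\ell_R(I)=2$.

Choose a nonzero form $g\in\widetilde{I^n}$ of degree at most $nb_1-1$. For $0\leq j<v$, the space $g^vR_j\subseteq\widetilde{I^{nv}}$ lies in a degree smaller than $nvb_1$, where $I^{nv}$ vanishes. Therefore
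$$\varepsilon_I(nv)\geq\sum_{j=0}^{v-1}h_R(j)=\frac e2v^2+O(v),$$
and so $\varepsilon(I)\geq e/n^2>0$.
\end{proof}

We can now prove the main result. The theorem of \cite{DDRV} follows from it by taking $k$ algebraically closed and $I$ not $\mm$-primary.

\begin{theorem}[With hypotheses as in Setup \ref{setup}]\label{main}
The following hold.
\begin{enumerate}
\item[$(a)$] There are constants $a_0,a_1\in\QQ$ and a function $a_2\colon\NN\to\QQ$ with finitely many values such that
$$\lambda_R\big(H^0_{\mm}(R/I^v)\big)=a_0v^2+a_1v+a_2(v)\qquad\text{for all }v\gg0.$$
If $I$ has analytic spread two, then $a_0>0$.
\item[$(b)$] The $\varepsilon$-multiplicity of $I$ exists as a limit, is rational, and is given by
$$\varepsilon(I)=\frac{\big(e_1(S[Jt])\big)^2}{e_2(S[Jt])}-e_0(S[Jt])=\frac{\big(e_1(\nn\vert\langle J_{b_s}\rangle)\big)^2}{e_0(\nn\vert\langle J_{b_s}\rangle)}-e_2(\nn\vert\langle J_{b_s}\rangle).$$
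\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{theta}$(b)$ and Proposition \ref{square}, for all $v\gg0$,
$$\lambda_R\big(H^0_{\mm}(R/I^v)\big)=\theta\big(\widetilde{I^v}\big)-\theta(I^v)=a_0v^2+a_1v+a+\theta\big(\widetilde{I^v}\big).$$
Put $a_2(v)=a+\theta(\widetilde{I^v})$. This function takes finitely many values, by Lemma \ref{finite} and Lemma \ref{theta}$(a)$. Hence $\varepsilon_I(v)/(v^2/2)$ converges to $2a_0$, and the formulas in $(b)$ are those of Proposition \ref{square}. If $\ell_R(I)=2$, then $2a_0=\varepsilon(I)>0$ by Lemma \ref{positive}.
\end{proof}

\begin{remark}
The values $\theta(\widetilde{I^v})$ lie in a finite set that depends only on $R$. The oscillation of $a_2$ is therefore bounded independently of $I$. The argument does not address the order in which these values occur. That separate question is treated in \cite[Corollary 6.13 and Remark 6.15]{DDRV}, where $a_2$ is shown to be eventually periodic in characteristic zero, and periodicity is noted to fail in some cases of positive characteristic.
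\end{remark}

The ideal of \cite[Example 5.11]{DDRV} illustrates the method and shows that $a_2$ need not be eventually constant.

\begin{example}
Let $R=k[y^2,yz,z^2]$, with the three generators in degree one, and let $I=(y^2,yz)$. Then $(I^v)_u=y^vk[y,z]_{2u-v}$ for $u\geq v$, and $(I^v)_u=0$ for $u<v$. Summing dimensions gives
$$P_{I^v}(X)=(X+1)(X+1-v),\qquad\text{so}\qquad\theta(I^v)=-\frac{v^2}{4}.$$
The ideal $R\cap y^vk[y,z]$ agrees with $I^v$ in large degrees, and $z^2$ is a nonzerodivisor modulo it, so it equals $\widetilde{I^v}$. Thus $\widetilde{I^{2w}}=y^{2w}R$ and $\widetilde{I^{2w+1}}=y^{2w}I$. It follows that $\theta(\widetilde{I^v})$ is $\theta(R)=0$ for even $v$, and $\theta(I)=-1/4$ for odd $v$. Hence $\varepsilon_I(v)=\lfloor v^2/4\rfloor$ and $\varepsilon(I)=1/2$. This agrees with Theorem \ref{main}$(b)$, since here $e_2(S[Jt])=2$, $e_1(S[Jt])=-1$ and $e_0(S[Jt])=0$.
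\end{example}

\end{document}
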